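\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\bA{\mathbf{A}}
\newcommand\wh[1]{\widehat{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
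\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title[Realization of $p$-adic homotopy types]{Realization of $p$-adic homotopy types by smooth projective varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Wang asked which $p$-complete spaces come from the \'etale homotopy types of smooth varieties, and showed that smooth proper varieties are $\QQ_p$-formal. We prove a converse in characteristic $p$. A simply-connected $p$-complete finite type space has the $n$-type of a smooth projective variety if and only if its $n$-minimal model over $\QQ_p$ is that of the cohomology algebra of a $p$-adically simply-connected smooth projective variety. Thus torsion never obstructs realization in a finite range. For a finite complex, formality and the $\QQ_p$-cohomology algebra decide whether the entire homotopy type is realized, once spheres of one higher dimension are wedged on.

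The geometric input holds for every fundamental group: any finite tower of principal $K(\FF_p,m)$-fibrations over a smooth projective $d$-fold is approximated, through dimension $d$, by a smooth finite flat cover.
\end{abstract}

\maketitle

\section*{Introduction}

Which homotopy types do smooth projective varieties have? Over the complex numbers the best understood restrictions are rational, the most famous being formality \cite{DGMS}. Much less is known about torsion. Serre \cite{Serre} showed that every finite group is a fundamental group, which suggests that torsion may be unrestricted in higher degrees too.

Hu and Wang \cite{HW} built a $\QQ_p$-version of Sullivan's theory in order to study the \'etale form of this problem \cite[Question 0.1]{HW}. We consider their question for projective varieties, at the prime equal to the characteristic. Fix an algebraically closed field $k$ of characteristic $p>0$, and write $\wh X$ for the $p$-completion of the \'etale homotopy type of a $k$-scheme $X$.

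\begin{question}\label{Q:main}
Which $p$-complete spaces are equivalent to $\wh X$ for a smooth projective variety $X$ over $k$?
\end{question}

Hu and Wang found an obstruction: $\wh X$ is $\QQ_p$-formal \cite[Theorem 2.15]{HW}. Its minimal model is therefore determined by the algebra $H^*(X;\QQ_p)$. This says nothing about torsion in homotopy groups, Steenrod operations or integral $k$-invariants. We show that, for simply-connected spaces and in any finite range of degrees, none of these gives a further obstruction.

\subsubsection*{\underline{A converse to formality}}\,

Let $P_n$ denote the $n$-th Postnikov stage. We call $Y$ \emph{$p$-simply-connected} if $\wh Y$ is simply-connected.

\begin{theorem}[Theorem \ref{T:ntypes}]\label{I:ntypes}
Let $K$ be a simply-connected $p$-complete finite type space, and let $n\geq2$. The following are equivalent.
\begin{enumerate}[leftmargin=0.25in]
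\item $P_nK\simeq P_n\wh X$ for some smooth projective variety $X$ over $k$.
\item The $n$-minimal model of $K$ over $\QQ_p$ is isomorphic to that of the algebra $H^*(Y;\QQ_p)$, with zero differential, for some $p$-simply-connected smooth projective variety $Y$ over $k$.
\end{enumerate}
When they hold, $X$ can be chosen of any dimension $d>n$.
\end{theorem}

So once a simply-connected $n$-type is realized, so is every simply-connected $n$-type with the same $\QQ_p$-minimal model. In other words, the theory of \cite{HW} is a complete obstruction theory for simply-connected $n$-types.

\subsubsection*{\underline{Finite complexes}}\,

For a finite complex we can realize the whole homotopy type, at the price of extra spheres in the top dimension. Such spheres also appear in Serre's construction, as the middle cohomology of a complete intersection. Wedges are understood to be $p$-completed.

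\begin{theorem}[Theorem \ref{T:finite}]\label{I:finite}
Let $d\geq3$, and let $K$ be a simply-connected $p$-complete finite type space with $H^i(K;\FF_p)=0$ for $i\geq d$. The following are equivalent.
\begin{enumerate}[leftmargin=0.25in]
\item For some $b\geq0$, there is a smooth projective variety $X$ over $k$ with $\wh X\simeq K\vee\bigvee_bS^d$.
\item $K$ is $\QQ_p$-formal and, for some $b'\geq0$, the algebra $H^*(K\vee\bigvee_{b'}S^d;\QQ_p)$ is the $\QQ_p$-cohomology of a $p$-simply-connected smooth projective variety over $k$.
\end{enumerate}
When they hold, $X$ can be chosen of dimension $d$.
\end{theorem}

The rational conditions are easy to check for many spaces. For instance, every Postnikov stage of a simply-connected finite type $H$-space is realized, and so is every Postnikov stage of the classifying space of a compact connected Lie group. Every simply-connected finite complex whose reduced homology is finite is realized after adding spheres (Corollary \ref{C:examples}).

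\subsubsection*{\underline{Smooth finite covers with prescribed homotopy type}}\,

Both theorems rest on a geometric statement with no hypothesis on fundamental groups. An \emph{isogeny} is a finite composite of principal fibrations with fibers $K(\FF_p,m)$, for varying $m\geq1$. Between simply-connected finite type spaces, this just means a map whose homotopy fiber has finitely many nonzero homotopy groups, all of them finite.

\begin{theorem}[Theorem \ref{T:cover}]\label{I:cover}
Let $Y$ be a smooth projective variety of dimension $d\geq1$ over $k$, and let $K\to\wh Y$ be an isogeny. There is a finite flat cover $X\to Y$, with $X$ smooth and connected, such that $\wh X\to\wh Y$ lifts to a $d$-connected map $\wh X\to K$.
\end{theorem}

Two earlier lines of work come closest. The first is the Godeaux--Serre construction \cite[\S20]{Serre}, which for a finite $p$-group $G$ gives the case $Y=\PP^d$, $K=BG$. It has been extended to finite flat group schemes \cite{BMS,ABM,CZ}. Kresch and Vistoli \cite{KV} used the same idea to cover Deligne--Mumford quotient stacks by smooth schemes. The second is Bhatt's theorem that a cohomology class of positive degree, with coefficients in a finite flat commutative group scheme, dies on a finite cover \cite[Theorem 1.1]{Bhatt}. For a class in $H^{m+1}(Y;\FF_p)$, Theorem \ref{I:cover} gives a cover that is smooth and that, below degree $d$, has the cohomology of the homotopy fiber of the class. In particular, it kills nothing in degrees at most $d$ that could have survived.

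Here is the idea of the proof. In characteristic $p$ the group $\ZZ/p$ can degenerate to the infinitesimal group $\alpha_p$. Because of this, the \v Cech complex of an affine cover of $Y$ extends to a resolution of $\ZZ/p$ by \emph{finite flat} group schemes over all of $Y$. A class $\alpha\in H^{m+1}(Y;\FF_p)$ then comes from an ordinary torsor $T\to Y$ under the $m$-th syzygy. The finite scheme $T$ differs from the homotopy fiber of $\alpha$ only by affine pieces of dimension $d$, and these have no compactly supported cohomology below degree $d$. Although $T$ may be very singular, its quotient by the preceding term of the resolution is a gerbe over $Y$, and hence smooth. We then apply the method of Serre and Kresch--Vistoli to this gerbe.

To deduce Theorem \ref{I:ntypes}, we need an isogeny \emph{from} the given space \emph{to} a variety. We obtain it from formality, through a $p$-complete version of the positive weight argument of Sullivan \cite[\S12]{Sullivan} and Body--Mimura--Shiga--Sullivan \cite{BMSS}; see also \cite{Manin}.

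\subsubsection*{\underline{What remains open}}\,

Our results do not settle Question \ref{Q:main} completely. We do not know whether $b'=0$ in Theorem \ref{I:finite} allows one to take $b=0$. We do not classify the algebras $H^*(Y;\QQ_p)$, and the condition involving them cannot be dropped (Remark \ref{R:countable}). The method gives nothing at primes $\ell\neq p$.

\subsubsection*{\underline{Organization of the paper}}\,

Section \ref{S:covers} proves Theorem \ref{I:cover} and does not use $\QQ_p$-homotopy theory. Section \ref{S:isogenies} constructs isogenies between spaces with the same minimal model. Section \ref{S:applications} combines the two and gives examples.

\subsection*{Terminology and Notation}

\begin{itemize}[leftmargin=0.25in]
\item Schemes are of finite type over $k$, and varieties are connected. $H^*(-)$ denotes cohomology with coefficients in $\FF_p$, and $H^*(-;\QQ_p)$ denotes $H^*(-;\ZZ_p)\otimes\QQ_p$.
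\item A space is \emph{$p$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all finite $p$-groups. A \emph{$p$-profinite space} is a pro-object of the $\infty$-category of $p$-finite spaces. We regard $\wh X$ as such an object \cite{AM,Lurie}.
\item A simply-connected $p$-profinite space with every $H^i$ finite is the same thing as a simply-connected $p$-complete space whose homotopy groups are finitely generated over $\ZZ_p$ \cite[\S\S3.2--3.4]{Lurie}. We call these \emph{finite type} and identify the two notions. If $X$ is a projective variety with $H^1(X)=0$, then $\wh X$ is of this kind; see also \cite{HZ}.
\item A map is \emph{$d$-connected} if it is bijective on $H^i$ for $i<d$ and injective on $H^d$. For connected $p$-profinite spaces, the relative Hurewicz theorem shows that this is the usual condition: bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$.
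\item An \emph{$n$-minimal model} is a map from a minimal commutative differential graded algebra (CDGA), generated in degrees at most $n$, which is bijective on cohomology through degree $n$ and injective in degree $n+1$.
\end{itemize}

\section{Smooth Finite Covers}\label{S:covers}

In this section we prove the following theorem. We first approximate a single principal fibration by a singular finite cover (Proposition \ref{P:torsor}), and then replace this cover by a smooth one (Proposition \ref{P:smooth}). The proof is assembled at the end of the section.

\begin{theorem}\label{T:cover}
Let $Y$ be a smooth projective variety of dimension $d\geq1$, and let $K\to\wh Y$ be an isogeny of $p$-profinite spaces. Then there are a smooth projective variety $X$, a finite flat morphism $X\to Y$, and a $d$-connected map $\wh X\to K$ over $\wh Y$.
\end{theorem}

\subsection{Principal Fibrations and the Lefschetz Theorem}\,

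We work with sheaves of spaces for the fppf topology, and write $\underline F$ for the constant sheaf on a space $F$. \'Etale and fppf cohomology with coefficients in $\FF_p$ agree. Hence $\Map(X,\underline F)\simeq\Map(\wh X,F)$ for every scheme $X$ and every $p$-finite $F$.

Let $m\geq1$. For a $p$-profinite space $B$ and a class $\alpha\in H^{m+1}(B)$, let $B_\alpha$ be the homotopy fiber of a map $B\to K(\FF_p,m+1)$ representing $\alpha$. An isogeny is, by definition, a finite composite of maps of the form $B_\alpha\to B$. Similarly, for a scheme $Y$ and $\alpha\in H^{m+1}(Y)$, let $Y_\alpha$ be the fiber of $Y\to\underline{K(\FF_p,m+1)}$. This sheaf is the $K(\FF_p,m)$-torsor over $Y$ with class $\alpha$.

\begin{lemma}\label{L:fibrations}
\begin{enumerate}[leftmargin=0.25in]
\item If $g:B'\to B$ is $d$-connected, then so is $B'_{g^*\alpha}\to B_\alpha$.
\item If $X$ is a $Y$-scheme, then a $d$-connected map $X\to Y_\alpha$ over $Y$ induces a $d$-connected map $\wh X\to(\wh Y)_\alpha$ over $\wh Y$.
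\end{enumerate}
\end{lemma}

\begin{proof}
All these fibrations are pulled back from the simply-connected space $K(\FF_p,m+1)$. Their Leray--Serre spectral sequences therefore have constant, finite-dimensional coefficients $H^b(K(\FF_p,m))$.

\textbf{Item (1).} The relative spectral sequence has $E_2^{a,b}=H^a(B,B')\otimes H^b(K(\FF_p,m))$, which vanishes for $a\leq d$.

\textbf{Item (2).} Write $\wh Y=\{Y_\lambda\}$, with $\alpha$ represented by compatible maps on the $p$-finite spaces $Y_\lambda$. Then $(\wh Y)_\alpha=\{(Y_\lambda)_\alpha\}$, and $Y_\alpha$ is the pullback of $\underline{(Y_\lambda)_\alpha}\to\underline{Y_\lambda}$ along $Y\to\underline{Y_\lambda}$. Since $\varinjlim H^*(Y_\lambda)=H^*(Y)$, the resulting map $H^*((\wh Y)_\alpha)\to H^*(Y_\alpha)$ is bijective on $E_2$-terms, and hence bijective. The composites $X\to Y_\alpha\to\underline{(Y_\lambda)_\alpha}$ define the required map.
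\end{proof}

The next lemma is standard. We include the proof because we need it when $s$ is a zero divisor.

\begin{lemma}\label{L:lefschetz}
Let $W$ be a projective Cohen--Macaulay scheme of pure dimension $e$. Let $s$ be any section of an ample line bundle $A$, with zero scheme $Z$. Then $Z\to W$ is $(e-1)$-connected.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $W\setminus Z$. Choose $a>0$ with $H^i(W,A^{-a})=0$ for all $i<e$ \cite[III.7.6]{Hartshorne}. The endomorphism $x\mapsto x-s^{a(p-1)}x^p$ of the total space of $A^{-a}$ is additive, \'etale and surjective. Its kernel is $\FF_p\cdot s^{-a}$ over $W\setminus Z$ and is zero over $Z$. We thus have an exact sequence of \'etale sheaves
\[
0\to j_!\FF_p\to A^{-a}\to A^{-a}\to0 .
\]
It follows that $H^i(W,Z)=H^i(W,j_!\FF_p)=0$ for $i<e$.
\end{proof}

\subsection{A Resolution of $\ZZ/p$ by Finite Flat Group Schemes}\label{SS:resolution}\,

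For the rest of this section, $Y$ is a smooth projective variety of dimension $d\geq1$. Choose an ample line bundle $L$, generated by sections $s_0,\dots,s_N$, such that
\begin{equation}\label{E:serre}
H^i(Y,L^j)=0\qquad\text{for all } i,j\geq1 .
\end{equation}
For $I\subset\{0,\dots,N\}$, put $s_I=\prod_{i\in I}s_i$. Viewing line bundles as group schemes over $Y$, define
\[
\wp_I:L^{|I|}\to L^{p|I|},\quad \wp_I(w)=w^p-s_I^{p-1}w,\qquad\qquad \cH_I=\Ker(\wp_I).
\]
The homomorphism $\wp_I$ is finite and faithfully flat, so $\cH_I$ is finite flat of order $p$. It is a group scheme of Tate--Oort type \cite{TO}: it is $\ZZ/p$ where $s_I\neq0$, and its fibers are $\alpha_p$ where $s_I=0$. Note that $\cH_\emptyset=\ZZ/p$. Put
\[
\cC^j=\prod_{|I|=j+1}\cH_I\qquad(j\geq0).
\]

\begin{lemma}\label{L:resolution}
\begin{enumerate}[leftmargin=0.25in]
\item There is an exact sequence of fppf sheaves $0\to\ZZ/p\to\cC^0\to\cC^1\to\cdots$.
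\item Each $\cG^j=\Ker(\cC^j\to\cC^{j+1})$ is a finite flat group scheme over $Y$.
\item $H^i(Y,\cC^j)=0$ for $i\geq2$ and $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Item (1).} Consider the Koszul complex of $(s_0,\dots,s_N)$, with terms $\bigoplus_{|I|=j+1}L^{|I|}$ for $j\geq-1$. Consider also the Koszul complex of $(s_0^p,\dots,s_N^p)$, with terms $\bigoplus_{|I|=j+1}L^{p|I|}$. The $s_i$ have no common zero, so both complexes are locally split exact. For $i\notin I$ we have
\[
\wp_{I\cup\{i\}}(s_iw)=s_i^p\,\wp_I(w).
\]
Hence the $\wp_I$ define a surjection from the first complex of fppf sheaves to the second. Its kernel is exact, and this kernel is the required sequence.

\textbf{Item (2).} We have $\cG^0=\ZZ/p$ and $\cG^{j+1}=\cC^j/\cG^j$. A quotient of a finite flat group scheme by a finite flat subgroup scheme is finite flat, so the claim follows by induction.

\textbf{Item (3).} Apply \eqref{E:serre} to the sequence $0\to\cH_I\to L^{|I|}\to L^{p|I|}\to0$ for $I\neq\emptyset$.
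\end{proof}

\begin{definition}
A group scheme over $Y$ is \textbf{negligible} if it is a finite product of group schemes $\cH_I$ with $I\neq\emptyset$. Repetitions and the empty product are allowed.
\end{definition}

The next lemma explains the name.

\begin{lemma}\label{L:negligible}
Let $W_\bullet$ be a simplicial $Y$-scheme. Assume that $W_0$ is Cohen--Macaulay of pure dimension $d$ and finite over $Y$. Assume also that each iterated degeneracy $W_0\to W_n$ is isomorphic to the zero section $W_0\to W_0\times_Y\cM_n$ for a negligible $\cM_n$. Then the map from $W_0$ to the realization $|W_\bullet|$ is $d$-connected.
\end{lemma}

\begin{proof}
Let $W$ be Cohen--Macaulay of pure dimension $d$ and finite over $Y$, and let $I\neq\emptyset$. Then $W\times_Y\cH_I$ has the same properties. Its zero section is the zero scheme of the tautological section $w$ of the pullback of $L^{|I|}$, which is ample. By Lemma \ref{L:lefschetz}, restriction $H^i(W\times_Y\cH_I)\to H^i(W)$ is injective for $i<d$. It is also surjective, because the projection is a retraction.

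Applying this to one factor of $\cM_n$ at a time, we find that $H^i(W_n)\to H^i(W_0)$ is bijective for $i<d$ and all $n$. So the cosimplicial group $H^i(W_\bullet)$ is constant for $i<d$. In the spectral sequence
\[
E_1^{n,i}=H^i(W_n)\Longrightarrow H^{n+i}(|W_\bullet|),
\]
we therefore have $E_2^{0,i}=H^i(W_0)$ and $E_2^{n,i}=0$ for $n>0$ and $i<d$. The edge map to $H^i(W_0)$ is thus bijective for $i<d$ and injective for $i=d$.
\end{proof}

\begin{proposition}\label{P:torsor}
Let $m\geq1$ and $\alpha\in H^{m+1}(Y)$. Put $\cG=\cG^m$ and $\cC=\cC^{m-1}$. There are a $\cG$-torsor $T\to Y$ and a $d$-connected map $T\to Y_\alpha$ over $Y$. Moreover, this map factors through the quotient stack $[T/\cC]$, where $\cC$ acts through the surjection $\cC\to\cG$.
\end{proposition}

\begin{proof}
Consider the complex
\[
\cD=[\,\cC^0\to\cC^1\to\cdots\to\cC^{m-1}\to\cG\,]
\]
in homological degrees $m,\dots,0$. By Lemma \ref{L:resolution}(1), it is quasi-isomorphic to $\ZZ/p[m]$. The inclusion of the last term induces
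\[
H^1(Y,\cG)\to H^1(Y,\cD)=H^{m+1}(Y).
\]
The quotient $\cD/\cG$ has the term $\cC^{m-t}$ in homological degree $t$, for $1\leq t\leq m$. By Lemma \ref{L:resolution}(3), $H^{1+t}(Y,\cC^{m-t})=0$ for these $t$, so $H^1(Y,\cD/\cG)=0$. Hence there is a $\cG$-torsor $T$ whose class maps to $\alpha$. It is finite flat over $Y$, and so Cohen--Macaulay of pure dimension $d$.

Let $\cD_\bullet$ be the simplicial group scheme attached to $\cD$ by the Dold--Kan correspondence. Its $n$-th term is a product indexed by the surjections $[n]\to[t]$, and the factor for such a surjection is the term of $\cD$ in degree $t$. Thus $\cD_n=\cG\times_Y\cM_n$, where $\cM_n$ is negligible and the iterated degeneracy $\cG=\cD_0\to\cD_n$ is the inclusion of the first factor. Form the induced torsors
\[
T_n=T\times^{\cG}\cD_n\cong T\times_Y\cM_n .
\]
The realization $|T_\bullet|$ is the torsor under $|\cD_\bullet|\simeq K(\ZZ/p,m)$ induced from $T$. Its class is $\alpha$, so $|T_\bullet|\simeq Y_\alpha$. By Lemma \ref{L:negligible}, the map $T=T_0\to Y_\alpha$ is $d$-connected.

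Finally, apply the same construction to the subcomplex $[\cC\to\cG]$ of $\cD$. It gives the nerve of the action of $\cC$ on $T$, whose realization is $[T/\cC]$. This provides the factorization.
\end{proof}

\subsection{Passing to a Smooth Cover}\,

We now replace $T$ by a smooth scheme. The construction is that of \cite[\S20]{Serre} and \cite[Theorem 2.1 and Lemma 3.1]{KV}. We give the details, since our group schemes are not \'etale and we need to control cohomology.

\begin{proposition}\label{P:smooth}
Let $\cC\to\cG$ be a faithfully flat homomorphism of finite flat commutative group schemes over $Y$, and let $T$ be a $\cG$-torsor. Then there exist
\begin{enumerate}[leftmargin=0.25in]
\item a smooth projective scheme $X$ of pure dimension $d$, finite over $Y$;
\item a $\cC$-torsor $X'\to X$;
\item a $\cC$-equivariant $d$-connected morphism $X'\to T$ over $Y$.
\end{enumerate}
\end{proposition}

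\begin{proof}
\textbf{Step 1: a projective bundle with few fixed points.} Let $R=\OO_\cC$ be the regular representation, a vector bundle of rank $\rho$ on $Y$. Let $Q\to Y$ be the bundle of lines in $R^{\oplus(\rho+d)}$, and let $c$ be its relative dimension. Let $Q^\circ\subset Q$ be the invariant open set of points $[v_1,\dots,v_{\rho+d}]$ such that the $v_i$ span $R$. Its complement has codimension at least $d+1$ in every fiber.

The action on $Q^\circ$ is free. Indeed, suppose that a scheme-valued point $g$ of $\cC$ fixes a point of $Q^\circ$. Then $g$ acts on $R$ by a scalar. Since $g$ fixes the constant function $1$, it acts trivially on $R$, and so $g$ is the identity.

\textbf{Step 2: the quotient.} Let $\cC$ act diagonally on $P'=T\times_YQ$. This scheme is Cohen--Macaulay of pure dimension $d+c$. We have $P'=\Proj_Y\mathcal S$, where $\mathcal S=\OO_T\otimes\Sym\big((R^{\oplus(\rho+d)})^\vee\big)$. The algebra $\mathcal S$ is integral over its invariants, so it is finite over them, and they form a finitely generated $\OO_Y$-algebra. Thus the quotient $P=\Proj_Y\mathcal S^{\cC}$ is projective, and $P'\to P$ is finite and surjective. The invariant open set $T\times_YQ^\circ$ is the preimage of an open set $P^\circ\subset P$, over which it is a $\cC$-torsor \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}. The fibers of $P\to Y$ have dimension $c$, and
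\begin{equation}\label{E:bad}
\dim(P\setminus P^\circ)\leq(d+c)-(d+1)=c-1 .
\end{equation}

We claim that $P^\circ$ is smooth over $Y$. This can be checked after the faithfully flat base change $T\to Y$. After this base change, the torsor becomes $\cG=\cC/\cG'$, where $\cG'=\Ker(\cC\to\cG)$ is finite flat. So $P^\circ$ becomes $(\cG\times Q^\circ)/\cC=Q^\circ/\cG'$. Now $Q^\circ$ is smooth over the base, and $Q^\circ\to Q^\circ/\cG'$ is finite and faithfully flat. The claim follows from \cite[17.7.7]{EGA}. In particular, $P^\circ$ is smooth over $k$.

\textbf{Step 3: cutting down.} Embed $P$ in a projective space, and cut it successively by $c$ general hypersurfaces of degree $d$. Call the result $X$. By \eqref{E:bad}, $X\subset P^\circ$. By Bertini's theorem, $X$ is smooth of pure dimension $d$.

To see that $X$ is finite over $Y$, let $Z\subset P$ be a closed subscheme whose fibers over $Y$ have dimension at most $e$, where $e\geq1$. The forms of degree $d$ that vanish on a given positive-dimensional subvariety form a subspace of codimension at least $d+1$. Since $\dim Y=d$, a general form vanishes on no $e$-dimensional component of any fiber of $Z$. So each cut lowers the bound on the fiber dimension by one, and after $c$ cuts the fibers are finite.

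Let $X'\subset P'$ be the preimage of $X$. It is a $\cC$-torsor over $X$, and the projection $X'\to T$ is equivariant. After $j$ cuts the preimage in $P'$ has dimension at most $d+c-j$, by the bound on fiber dimensions. It is defined by $j$ equations in $P'$, so it is Cohen--Macaulay of pure dimension $d+c-j$. The equations are sections of an ample bundle, because $P'\to P$ is finite. Applying Lemma \ref{L:lefschetz} $c$ times shows that $X'\to P'$ is $d$-connected. Finally, the projective bundle $P'\to T$ is bijective on $H^*$, by proper base change and the vanishing of $H^{>0}(\PP^c)$ in characteristic $p$.
\end{proof}

\subsection{Proof of Theorem \ref{T:cover}}\,

We first treat $K=(\wh Y)_\alpha$, with $\alpha\in H^{m+1}(Y)$ and $m\geq1$. Take $\cC$, $\cG$ and $T$ from Proposition \ref{P:torsor}, and then $X'\to X$ from Proposition \ref{P:smooth}. Since $X=[X'/\cC]$, we have a commutative diagram over $Y$:
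\[
\begin{tikzcd}
X' \arrow[r] \arrow[d] & T \arrow[d] \arrow[dr] & \\
X \arrow[r] & {[T/\cC]} \arrow[r] & Y_\alpha .
\end{tikzcd}
\]
The maps $X'\to T$ and $T\to Y_\alpha$ are $d$-connected. The \v Cech nerve of $X'\to X$ has terms $X'\times_Y\cC\times_Y\cdots\times_Y\cC$. The group $\cC$ is negligible, and $X'$ is finite flat over $X$, so Lemma \ref{L:negligible} applies. It shows that $X'\to X$ is $d$-connected.

Now consider $H^i(Y_\alpha)\to H^i(X)\to H^i(X')$. For $i<d$, the composite and the second map are bijective, and hence so is the first map. For $i=d$, the composite is injective, and hence so is the first map. Thus $X\to Y_\alpha$ is $d$-connected. By Lemma \ref{L:fibrations}(2), so is $\wh X\to(\wh Y)_\alpha$. The case $i=0$ shows that $X$ is connected. The map $X\to Y$ is flat, being a finite map between smooth varieties of the same dimension.

In general, write the isogeny as $K=K_r\to\cdots\to K_0=\wh Y$, with $K_{j+1}=(K_j)_{\alpha_j}$. Start with $X_0=Y$. Suppose that we have a smooth finite flat cover $X_j\to Y$ and a $d$-connected map $g_j:\wh X_j\to K_j$ over $\wh Y$. Apply the first case to $X_j$ and $g_j^*\alpha_j$. We obtain a smooth finite flat cover $X_{j+1}\to X_j$ and maps
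\[
\wh X_{j+1}\to(\wh X_j)_{g_j^*\alpha_j}\to K_{j+1}.
\]
The first is $d$-connected by construction, and the second by Lemma \ref{L:fibrations}(1). We finish by taking $X=X_r$. \qed

\section{Isogenies and Minimal Models}\label{S:isogenies}

Theorem \ref{T:cover} passes from a realized space to any space that maps to it by an isogeny. In this section we show that, in the presence of positive weights, an isomorphism of minimal models gives isogenies in both directions (Proposition \ref{P:isogeny}). Over $\QQ$ the corresponding statement is classical \cite{Sullivan,BMSS,Manin}. Our minimal models need not be defined over $\QQ$, so we give a proof. All spaces in this section are simply-connected, $p$-complete and of finite type.

\subsection{Facts from $\QQ_p$-homotopy Theory}\,

Let $\bA(K)$ be the $E_\infty$-algebra of $\ZZ_p$-cochains on $K$, tensored with $\QQ_p$. We regard it as an object of the $\infty$-category of CDGAs over $\QQ_p$. The minimal model of $K$ is that of $\bA(K)$, and $K$ is \emph{$\QQ_p$-formal} if $\bA(K)\simeq(H^*(K;\QQ_p),0)$. We use the following results of Hu and Wang.

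\begin{theorem}[{\cite[Lemmas 1.6, 1.12 and Theorems 1.5, 2.15]{HW}}]\label{T:HW}
\leavevmode
\begin{enumerate}[leftmargin=0.25in]
\item $\bA(K(\ZZ_p,m))$ is free on one generator of degree $m$.
\item Let $m\geq2$, let $E=K(\ZZ_p,m+1)$, and let $S'$ be the homotopy fiber of a map $S\to E$. Then the natural map $\bA(S)\otimes_{\bA(E)}\QQ_p\to\bA(S')$ is an equivalence.
\item The degree $i$ indecomposables of the minimal model of $K$ are naturally dual to $\pi_i(K)\otimes\QQ_p$.
\item If $Y$ is a smooth proper variety over $k$, then $\wh Y$ is $\QQ_p$-formal.
\end{enumerate}
\end{theorem}

By item (3), the minimal model of $P_nK$ is generated in degrees at most $n$. It is therefore the $n$-minimal model of $K$.

\begin{definition}
A simply-connected minimal CDGA $M=\bigwedge(x_1,\dots,x_r)$ has \textbf{positive weights} if the generators can be chosen so that, for some integers $w_j\geq1$, the formula $\theta(x_j)=p^{w_j}x_j$ defines an automorphism of $M$.
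\end{definition}

\begin{lemma}\label{L:weights}
Let $H$ be a graded commutative $\QQ_p$-algebra of finite type with $H^0=\QQ_p$ and $H^1=0$. The $n$-minimal model of $(H,0)$ has positive weights.
\end{lemma}

\begin{proof}
Give $H^i$ weight $i$, and construct the model one degree at a time. The kernels and cokernels that supply the new generators are finite-dimensional and graded by positive weights. So the generators, their differentials and their images in $H$ can all be chosen homogeneous. Multiplication by $p^w$ in weight $w$ is then an automorphism.
\end{proof}

\subsection{Existence of Isogenies}\,

\begin{proposition}\label{P:isogeny}
Let $K$ and $K'$ have the same minimal model $M$, and suppose that each has finitely many nonzero homotopy groups. If $M$ has positive weights, then there is an isogeny $K\to K'$.
\end{proposition}

The proof uses a third space, which receives maps from both and has a contracting self-map.

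\begin{lemma}\label{L:contracting}
Under the assumptions of Proposition \ref{P:isogeny}, there are a space $S$, isogenies $u:K\to S$ and $u':K'\to S$, and a self-map $t:S\to S$ such that
\begin{enumerate}[leftmargin=0.25in]
\item $t$ is bijective on $\pi_*(S)\otimes\QQ_p$;
\item $t$ acts nilpotently on $H^i(S)$ for each $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix equivalences $\varphi:M\to\bA(K)$ and $\varphi':M\to\bA(K')$. Order the generators by degree, and put $M_j=\bigwedge(x_1,\dots,x_j)$. We construct by induction a space $S_j$, an equivalence $e_j:M_j\to\bA(S_j)$, and maps
\[
u_j:K\to S_j,\qquad u_j':K'\to S_j,\qquad t_j:S_j\to S_j,
\]
together with homotopies
\[
\bA(u_j)e_j\simeq\varphi|_{M_j},\qquad \bA(u'_j)e_j\simeq\varphi'|_{M_j},\qquad \bA(t_j)e_j\simeq e_j\theta .
\]
We start with a point for $S_0$.

For the inductive step, write $x=x_{j+1}$, $m=|x|$, $w=w_{j+1}$ and $E=K(\ZZ_p,m+1)$. Identify $\bA(E)$ with the free algebra $\bigwedge(y)$, where $|y|=m+1$. Then $M_{j+1}$ is the homotopy pushout of
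\[
M_j\xleftarrow{\ \gamma\ }\textstyle\bigwedge(y)\longrightarrow\QQ_p,\qquad \gamma(y)=dx .
\]
For a space $Z$, the map
\begin{equation}\label{E:localization}
\Map(Z,E)\to\Map\big(\textstyle\bigwedge(y),\bA(Z)\big)
\end{equation}
is a map of infinite loop spaces. On $\pi_i$ it is $H^{m+1-i}(Z;\ZZ_p)\to H^{m+1-i}(Z;\QQ_p)$, so it is the localization that inverts $p$. Consequently, any point of the target lifts up to homotopy after multiplication by a large power of $p$. The same is true of any path between the images of two given points. We are free to replace $x$ by $p^ax$. This does not change $\theta$, and it multiplies all the points and paths considered below by $p^a$.

After one such replacement, we may choose a map $\kappa:S_j\to E$ and a homotopy $\bA(\kappa)\simeq e_j\gamma$. The extension of $\varphi|_{M_j}$ to $M_{j+1}$ then amounts to a nullhomotopy of $\bA(\kappa u_j)$. Likewise, $\varphi'$ gives a nullhomotopy of $\bA(\kappa u_j')$. The equation $\theta(dx)=p^wdx$ gives a homotopy $\bA(\kappa t_j)\simeq\bA(p^w\kappa)$. Replace $x$ and $\kappa$ by $p^ax$ and $p^a\kappa$ for a large $a$. By \eqref{E:localization}, the three homotopies are now induced by homotopies
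\[
\kappa u_j\simeq *,\qquad\kappa u_j'\simeq *,\qquad\kappa t_j\simeq p^w\kappa .
\]
Let $S_{j+1}$ be the homotopy fiber of $\kappa$. The first two homotopies define $u_{j+1}$ and $u_{j+1}'$. The third defines $t_{j+1}$, which covers $t_j$ and is multiplication by $p^w$ on the fiber $K(\ZZ_p,m)$. Theorem \ref{T:HW}(2) gives the equivalence $e_{j+1}$. The required homotopies follow from the naturality of the pushout. This completes the induction.

Let $S$, $u$, $u'$, $t$ be the last stage. The maps $u$ and $u'$ induce equivalences on $\bA$. By Theorem \ref{T:HW}(3), they are bijective on $\pi_*\otimes\QQ_p$. Their fibers thus have finitely many nonzero homotopy groups, all finite, so $u$ and $u'$ are isogenies.

Since the generators were ordered by degree, each $\pi_m(S)$ is an iterated extension of copies of $\ZZ_p$. On it, $t$ acts by a triangular matrix with diagonal entries among the $p^{w_j}$. This proves item (1). It also shows that a power of $t$ is zero on $\Hom(\pi_m(S),\FF_p)$. This group generates $H^*(K(\pi_m(S),m))$ as an algebra over the Steenrod algebra, so the same power of $t$ kills the reduced cohomology of $K(\pi_m(S),m)$. Item (2) follows by induction along the Postnikov tower of $S$, using the Serre spectral sequence.
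\end{proof}

\begin{proof}[Proof of Proposition \ref{P:isogeny}]
Take $S$, $u$, $u'$ and $t$ from Lemma \ref{L:contracting}. Write $u'$ as a tower $K'=B_r\to\cdots\to B_0=S$ with $B_{i+1}=(B_i)_{\alpha_i}$. Suppose that a power of $t$ lifts to $v_i:S\to B_i$. The class $v_i^*\alpha_i$ is killed by some $t^a$, so $v_it^a$ lifts to $B_{i+1}$. By induction, there is a map $v:S\to K'$ such that $u'v$ is a power of $t$. Then $v$ is bijective on $\pi_*\otimes\QQ_p$. Hence $vu:K\to K'$ is an isogeny.
\end{proof}

\section{Applications to the Realization Problem}\label{S:applications}

In this section we prove the two realization theorems and verify their hypotheses for several families of spaces.

\subsection{Realization of $n$-types}\,

\begin{theorem}\label{T:ntypes}
Let $K$ be a simply-connected $p$-complete finite type space, and let $n\geq2$. The following are equivalent.
\begin{enumerate}[leftmargin=0.25in]
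\item $P_nK\simeq P_n\wh X$ for some smooth projective variety $X$.
\item The $n$-minimal model of $K$ is isomorphic to that of $(H^*(Y;\QQ_p),0)$ for some $p$-simply-connected smooth projective variety $Y$.
\item For every $d>n$, there is a smooth projective variety $X$ of dimension $d$ with $P_nK\simeq P_n\wh X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(1)$ is trivial.

\textbf{$(1)\Rightarrow(2)$.} The variety $X$ is $p$-simply-connected, and $K$ has the same $n$-minimal model as $\wh X$. By Theorem \ref{T:HW}(4), we can take $Y=X$.

\textbf{$(2)\Rightarrow(3)$.} Multiplying $Y$ by a projective space does not change $\wh Y$, so we may assume that $\dim Y\geq d$. By Theorem \ref{T:HW}(4), the spaces $P_nK$ and $P_n\wh Y$ have the same minimal model. It has positive weights by Lemma \ref{L:weights}. Proposition \ref{P:isogeny} gives an isogeny $P_nK\to P_n\wh Y$. Form the homotopy pullback
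\[
\begin{tikzcd}
K' \arrow[r] \arrow[d] & P_nK \arrow[d]\\
\wh Y \arrow[r] & P_n\wh Y .
\end{tikzcd}
\]
The left map is an isogeny, and the top map is $(n+1)$-connected. Theorem \ref{T:cover} gives a smooth projective variety $X_1$ of dimension $\dim Y$ and a $d$-connected map $\wh X_1\to K'$. Let $X\subset X_1$ be a general linear section of dimension $d$. By Lemma \ref{L:lefschetz}, $X\to X_1$ is $d$-connected. Since $d\geq n+1$, the composite $\wh X\to P_nK$ is $(n+1)$-connected. It therefore induces an equivalence $P_n\wh X\simeq P_nK$.
\end{proof}

\subsection{Realization of Finite Complexes}\,

\begin{theorem}\label{T:finite}
Let $d\geq3$, and let $K$ be a simply-connected $p$-complete finite type space with $H^i(K)=0$ for $i\geq d$. The following are equivalent.
\begin{enumerate}[leftmargin=0.25in]
\item For some $b\geq0$, there is a smooth projective variety $X$ with $\wh X\simeq K\vee\bigvee_bS^d$.
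\item $K$ is $\QQ_p$-formal, and there are $b'\geq0$ and a $p$-simply-connected smooth projective variety $Y$ such that $H^*(K\vee\bigvee_{b'}S^d;\QQ_p)\cong H^*(Y;\QQ_p)$ as graded algebras.
\end{enumerate}
When they hold, $X$ can be chosen of dimension $d$.
\end{theorem}

\begin{proof}
\textbf{$(1)\Rightarrow(2)$.} Take $Y=X$. It remains to show that the retract $K$ of $\wh X$ is formal. By Theorem \ref{T:HW}(4), there is an equivalence $H^*(X;\QQ_p)\simeq\bA(\wh X)$, and we may arrange that it induces the identity on cohomology. The composite
\[
H^*(K;\QQ_p)\to H^*(X;\QQ_p)\simeq\bA(\wh X)\to\bA(K)
\]
is then an equivalence.

\textbf{$(2)\Rightarrow(1)$.} Collapsing the spheres gives an algebra map $H^*(K;\QQ_p)\to H^*(Y;\QQ_p)$. It is bijective below degree $d$ and injective in degree $d$, so the two algebras have the same $(d-1)$-minimal model. Since $K$ is formal, condition (2) of Theorem \ref{T:ntypes} holds with $n=d-1$. We obtain a smooth projective variety $X$ of dimension $d$ with $P_{d-1}\wh X\simeq P_{d-1}K$. Call this space $B$.

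For every finitely generated $\ZZ_p$-module $\pi$ and every $i\geq d$, we have $H^i(K;\pi)=\varprojlim_aH^i(K;\pi/p^a)=0$. So the map $K\to B$ lifts through the Postnikov tower of $\wh X$ to a map $g:K\to\wh X$. Both $K\to B$ and $\wh X\to B$ are $d$-connected. Hence $g$ is bijective on $H^i$ for $i<d$. Moreover $H^d(B)=0$, because it injects into $H^d(K)$.

The fiber of $\wh X\to B$ is $(d-1)$-connected. Its Serre exact sequence contains
\[
0=H^d(B)\to H^d(X)\to\Hom(\pi_d(\wh X),\FF_p),
\]
where the last map is evaluation on spheres. Let $b=\dim H^d(X)$. We can then choose $b$ elements of $\pi_d(\wh X)$ that are dual to a basis of $H^d(X)$. Together with $g$, they define a map
\[
K\vee\textstyle\bigvee_bS^d\to\wh X
\]
which is bijective on $H^i$ for $i\leq d$. The Artin--Schreier sequence identifies $H^i(X)$ with the Frobenius-fixed part of $H^i(X,\OO_X)$, so both sides have no cohomology above degree $d$. The map is therefore an equivalence.
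\end{proof}

\subsection{Examples}\,

We now exhibit varieties $Y$ for condition (2) of Theorem \ref{T:ntypes}. These constructions are classical.

\begin{lemma}\label{L:blocks}
Let $m\geq2$ and $n\geq2$.
\begin{enumerate}[leftmargin=0.25in]
\item There is a $p$-simply-connected smooth projective variety $V_m$ with $H^*(V_m;\QQ_p)\cong H^*(S^m;\QQ_p)$.
\item If $m$ is even, there is a $p$-simply-connected smooth projective variety whose $\QQ_p$-cohomology algebra agrees with $\QQ_p[x]$, $|x|=m$, through degree $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Item (1).} Let $V_m=\{f=0\}\subset\PP^{m+1}$ be a general hypersurface of degree $m+2$. Its structure sheaf has cohomology $k$ in degrees $0$ and $m$, and no other cohomology. In the standard basis of $H^m(V_m,\OO)$, Frobenius is given by the coefficient of $(x_0\cdots x_{m+1})^{p-1}$ in $f^{p-1}$. This coefficient is nonzero for $f=x_0\cdots x_{m+1}$, and hence for general $f$. So $H^*(V_m)$ is $\FF_p$ in degrees $0$ and $m$ and is zero otherwise, which proves the claim.

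\textbf{Item (2).} Choose $h\geq\max(5,n+1)$. Let $F$ be a smooth complete intersection of dimension $n+2$ with a free action of the alternating group $A_h$ \cite[\S20]{Serre}. By Lemma \ref{L:lefschetz}, $H^i(F)=0$ for $0<i\leq n+1$. Put $Y=(V_m^h\times F)/A_h$. Since $A_h$ is perfect, the Hochschild--Serre spectral sequence gives $H^1(Y)=0$. Through degree $n+1$, the algebra $H^*(Y;\QQ_p)$ is the ring of $A_h$-invariants in $\QQ_p[x_1,\dots,x_h]/(x_1^2,\dots,x_h^2)$. As $A_h$ is transitive on subsets of each size, this ring is $\QQ_p[x]/(x^{h+1})$ with $x=\sum x_i$.
\end{proof}

\begin{corollary}\label{C:examples}
\begin{enumerate}[leftmargin=0.25in]
\item Let $K$ be a simply-connected $p$-complete finite type space with the $\QQ_p$-minimal model of a product of spheres and Eilenberg--MacLane spaces. For all $d>n\geq2$, there is a smooth projective $d$-fold $X$ with $P_n\wh X\simeq P_nK$. This applies to $H$-spaces, and to the $p$-completed classifying spaces of compact connected Lie groups.
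\item Let $K$ be the $p$-completion of a simply-connected finite complex of dimension less than $d$, where $d\geq3$. Suppose that the complex has the rational homotopy type of a point or of a product of spheres. Then $\wh X\simeq K\vee\bigvee_bS^d$ for some smooth projective $d$-fold $X$ and some $b\geq0$.
\item Every connected $p$-finite space $K$ receives a $d$-connected map $\wh X\to K$ from a smooth projective $d$-fold, for each $d\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
\textbf{Item (1).} The space $K$ is formal. By the K\"unneth formula, its cohomology algebra agrees through degree $n+1$ with that of a finite product of the varieties in Lemma \ref{L:blocks}. Here an Eilenberg--MacLane factor of odd degree is treated as a sphere. The $n$-minimal model of a cohomology algebra depends only on its truncation in degrees at most $n+1$, so Theorem \ref{T:ntypes} applies. The two classes of examples have free graded commutative cohomology, by the theorems of Hopf and Borel.

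\textbf{Item (2).} Apply Theorem \ref{T:finite} with $b'=0$, taking for $Y$ a projective space or a product of varieties $V_m$.

\textbf{Item (3).} The space $K$ is nilpotent, so its map to a point is an isogeny. Apply Theorem \ref{T:cover} with $Y=\PP^d$.
\end{proof}

\begin{remark}\label{R:countable}
Formality alone does not imply realizability. Smooth projective varieties lie in countably many families $f$ over $\FF_p$-schemes of finite type, and the sheaves $R^if_*\QQ_p$ become lisse after stratifying the base. So only countably many algebras $H^*(Y;\QQ_p)$ occur. On the other hand, as in \cite[Example 2.6]{HW}, a ternary cubic form $q$ over $\ZZ_p$ defines a map $K(\ZZ_p^3,2)\to K(\ZZ_p,6)$. For $q\neq0$ its fiber is formal, with cohomology $\QQ_p[x,y,z]/(q)$, and its $5$-minimal model determines the plane cubic $q=0$. There are uncountably many $j$-invariants, so uncountably many of these spaces fail condition (2) of Theorem \ref{T:ntypes} for $n=5$.
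\end{remark}

\end{document}
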